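\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Ph}{\mathcal P_h}
\newcommand{\bU}{\mathbf U}
\newcommand{\bk}[1]{\langle\mathbf U\rangle_{#1}}
\newcommand{\nm}[1]{\big\|\,#1\,\big\|}

\begin{document}
\title[Klein--Gordon equations with low-regularity data]{A short proof of global existence for 3D quasilinear Klein--Gordon equations with low-regularity data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhou recently proved global existence for quasilinear Klein--Gordon equations in three space dimensions with small, compactly supported data at the regularity $H^{s+1}\times H^s$, $s>\frac52$. We give a short proof of their theorem. It consists of one linear iteration, whose $n$th step uses the data mollified at scale $2^{-n}$, and of integer-order energy estimates on hyperboloids. A rescaled Sobolev inequality turns the regularity in excess of $\frac52$ into time-integrable decay of second derivatives. The proof needs no normal form, angular decomposition or paradifferential calculus. It also shows that the top-order Sobolev norm stays bounded.
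\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}
\subsection{Background and motivation}

We use coordinates $x^0=t$ and $x=(x^1,x^2,x^3)$, and write $\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$. Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and repeated upper and lower indices are summed. A capital letter stands for a function together with its first derivatives: $U=(u,\partial u)$, $V=(v,\partial v)$, $W=(w,\partial w)$.

The subject of this paper is the Cauchy problem
\begin{equation}\label{KG}
\begin{cases}
\Box u+u=G^{\alpha\beta}(U)\partial_\alpha\partial_\beta u+Q(U),& (t,x)\in[0,\infty)\times\R^3,\\
u(0,x)=\varphi(x),\quad \partial_tu(0,x)=\psi(x).
\end{cases}
\end{equation}
Here $G^{\alpha\beta}=G^{\beta\alpha}$ and $Q$ are smooth real functions on $\R^5$ with
\[
G^{\alpha\beta}(0)=0,\qquad Q(0)=0,\qquad dQ(0)=0.
\]
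This covers every smooth nonlinearity that is at least quadratic and is linear in $\partial^2u$. Terms containing $\partial_t^2u$ and terms of higher order are allowed.

Let $Z$ range over the translations $\partial_\alpha$, the rotations $\Omega=x\wedge\nabla$ and the boosts $L_i=t\partial_i+x^i\partial_t$. We write $Z^I$ for a product of $|I|$ of these fields, taken in any order, and set
\[
|f|_k=\sum_{|I|\leq k}|Z^If|.
\]
Each $Z$ commutes with $\Box$, and $[Z,\partial_\alpha]$ is a linear combination of the $\partial_\beta$ with constant coefficients. In particular, $|V|_k$ is comparable to $\sum_{|I|\leq k}(|Z^Iv|+|\partial Z^Iv|)$.

For small, smooth and localized data, global existence for \eqref{KG} was proved by Klainerman \cite{Kl} with vector fields and hyperboloids, and by Shatah \cite{Sh} with normal forms. The first method is developed further in \cite[Chapter VII]{Ho} and \cite{LM}. Ionescu and Pausader \cite{IP} treated systems with several speeds. Hou and Yin \cite{HY} removed the localization, for data in $H^{14}\times H^{13}$. All these results need many more derivatives than the classical local theory \cite{HKM}, which works in $H^{s+1}\times H^s$ with $s>\frac52$.

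Xu and Zhou \cite{XZ} closed this gap for compactly supported data. They propagate nine energies built from Littlewood--Paley projections on $\R^3$ and on $\mathbb S^2$, and obtain the decay rate $t^{-1}$ for $\partial^2u$. Since this rate is not integrable, they combine ghost weights with an identity of Georgiev and Popivanov \cite{GP} to improve the quadratic terms. We show that the same data give an integrable rate. The quadratic terms can then be estimated directly.

\subsection{Main results}

\begin{theorem}\label{main}
Let $\frac52<s<3$, $0<\eta<\frac12(s-\frac52)$ and $M_0>0$. There are positive constants $\varepsilon_0$ and $C$, depending only on $s,\eta,M_0,G,Q$, with the following property. If $\varphi$ and $\psi$ are supported in $\{|x|\leq M_0\}$ and
\[
\|\varphi\|_{H^{s+1}}+\|\psi\|_{H^s}\leq\varepsilon\leq\varepsilon_0,
\]
then \eqref{KG} has a solution
\[
u\in C^2([0,\infty)\times\R^3)\cap C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s),
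\]
and for all $t\geq0$,
\begin{equation}\label{bounds}
\|u(t)\|_{H^{s+1}}+\|\partial_tu(t)\|_{H^s}+(1+t)^{1+\eta}\|\partial^{\leq2}u(t)\|_{L^\infty}\leq C\varepsilon.
\end{equation}
Every $C^2$ solution of \eqref{KG} on a strip $[0,T)\times\R^3$ coincides there with $u$.
\end{theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{XZ}. That theorem gives a unique global solution for data supported in $\{|x|\leq M_0\}$ with $M_{high}(u(0))\leq\widetilde C\varepsilon^2$ and $\varepsilon$ small. The functional $M_{high}$ depends on a parameter $\delta\in(0,0.001]$ and is a sum of five nonnegative terms. In terms of the Littlewood--Paley projections $P_j$, the first of them is
\[
\sum_{j\geq0}2^{(5+64\delta)j}\|\partial^{\leq1}P_ju(0)\|_{L^2}^2\simeq\|\varphi\|_{H^{s+1}}^2+\|\psi\|_{H^s}^2,\qquad s=\tfrac52+32\delta.
\]
We use only this term. The restriction $s<3$ is harmless for existence and uniqueness, since more regular data belong to these spaces.
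\end{rem}

To describe the proof, we translate time so that the data are given at $t_0=M_0+2$. We keep this convention for the rest of the paper. Let
\[
K=\{t\geq t_0,\ |x|\leq t-1\},\qquad \tau=\sqrt{t^2-|x|^2}.
\]
We call a function \emph{admissible} if it is smooth on $[t_0,\infty)\times\R^3$ and supported in $K$. For $\tau\geq1$, let $\Sigma_\tau$ be the part of the hyperboloid $t=\sqrt{\tau^2+|x|^2}$ on which $t\geq t_0$, with the measure $dx$. Table \ref{norms} lists the norms that we use. In it, $\lambda\geq1$ is a frequency parameter.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
decay & $\|f\|_D=\sup_K t^{1+\eta}|f|$\\ \hline
energy & $\|f\|_E=\sup_{t\geq t_0}\|f(t)\|_{L^2}+\sup_{\tau\geq1}\|(\tau/t)f\|_{L^2(\Sigma_\tau)}$\\ \hline
source & $\|f\|_N=\|f(t_0)\|_{L^2}+\int_1^\infty\|f\|_{L^2(\Sigma_\tau)}\,d\tau$\\ \hline
energy of order $k$ & $\|v\|_k=\nm{|V|_k}_E+\sup_{\tau\geq1}\nm{|v|_k}_{L^2(\Sigma_\tau)}$\\ \hline
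for differences & $X_\lambda(v)=\max_{0\leq k\leq7}\lambda^{s-k}\|v\|_k$\\ \hline
for iterates & $Y_\lambda(v)=\max_{1\leq a\leq4}\lambda^{1-a}\nm{|V|_a}_D+\max_{3\leq a\leq8}\lambda^{s-a}\|v\|_a$\\ \hline
\end{tabular}
\medskip
\caption{Norms}\label{norms}
\end{table}

We construct smooth global functions $u_n$ by solving linear equations, with the data mollified at frequency $\lambda_n=2^n$. The differences $w_n=u_n-u_{n-1}$ then play the role of Littlewood--Paley pieces of the solution. There are three steps.
\begin{itemize}
\item \textbf{Step 1.} A higher-order estimate for the iterates: $\|u_n\|_8\leq C\varepsilon\lambda_n^{8-s}$.
\item \textbf{Step 2.} Lower-order estimates for the differences: $\|w_n\|_k\leq C\varepsilon\lambda_n^{k-s}$ for $k\leq7$.
\item \textbf{Step 3.} Summation of the series $\sum w_n$.
\end{itemize}
Steps 1 and 2 are proved together by induction on $n$.

The key ingredient is Lemma \ref{decay}, which gives
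\[
|\partial^{\leq2}w_n|\leq C\varepsilon\,\lambda_n^{5/2-s}\min\big(t^{-1},\ \lambda_nt^{-3/2}\big).
\]
The first bound is the rate for the wave equation. The second is the Klein--Gordon rate, and it costs one derivative. The minimum is at most $\lambda_n^{2\eta}t^{-1-\eta}$. Hence, when $s>\frac52$, the right side is summable in $n$ and integrable in $t$.

The individual tools are classical. The energy and Sobolev inequalities on hyperboloids are due to Klainerman \cite{Kl} and H\"ormander \cite[Section 7.6]{Ho}; see also \cite{LM}. Iterating with progressively mollified data is a device from Majda's proof of local existence \cite[Chapter 2]{Ma}. Reaching fractional regularity through high-norm bounds for approximate solutions and low-norm bounds for their differences goes back to Bona and Smith \cite{BS}; see \cite{IT,ABITZ} for modern accounts. An exchange of frequency decay for time decay also occurs in \cite{XZ}. Our contribution is to run such a scheme globally in time, using the two decay rates above.

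Section \ref{prelim} proves a decay estimate, an energy estimate and a product estimate. Section \ref{proof} proves Theorem \ref{main}. Appendix \ref{app} contains two elementary facts about the Fourier transform.

\section{\textbf{Preliminaries}}\label{prelim}

Constants $C$ depend only on $s,\eta,M_0,G,Q$, and never on $\lambda$ or $n$. We put $\kappa=s-\frac52-2\eta>0$. Since $\tau^2=(t-|x|)(t+|x|)$, we have
\begin{equation}\label{cone}
t^{1/2}\leq\tau\leq t\qquad\text{on }K.
\end{equation}
Thus $t^{-1-\eta}\leq\tau^{-1-\eta}(\tau/t)$ on $K$. Also $dt\,dx=(\tau/t)\,d\tau\,dx$. For functions supported in $K$, these two facts give
\begin{equation}\label{holder}
\|fg\|_N\leq C\|f\|_D\|g\|_E,\qquad \iint_K|fg|\,dt\,dx\leq\|f\|_E\|g\|_N.
\end{equation}

We shall absorb small terms into the left side of an inequality, so we need to know that they are finite. For $T\geq t_0$, truncate every norm by restricting it to $\tau\leq T$, and restrict the first supremum in $\|\cdot\|_E$ to $t\leq T$. By \eqref{cone}, the set $K\cap\{\tau\leq T\}$ is compact and contains $K\cap\{t\leq T\}$. Hence truncated norms of admissible functions are finite. All estimates of this section hold for truncated norms, with the same proofs and with constants independent of $T$. We always absorb in truncated norms and then let $T\to\infty$.

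We begin with the decay estimate.

\begin{lemma}\label{decay}
If $v$ is admissible, $\lambda\geq1$ and $0\leq a\leq4$, then
\[
\nm{|V|_a}_D\leq C\lambda^{a-1-\kappa}X_\lambda(v).
\]
\end{lemma}

\begin{proof}
Fix $(t,x)\in K\cap\Sigma_\tau$, and write $x=|x|e$ with $|e|=1$. Consider the half-ball
\[
B=\{y:\ |y-x|\leq t/\lambda,\ (y-x)\cdot e\geq0\}.
\]
For $y\in B$ we have $|y|\geq|x|$, so $t_y=\sqrt{\tau^2+|y|^2}$ satisfies $t\leq t_y\leq2t$. We may therefore identify $B$ with a subset of $\Sigma_\tau$.

For admissible $f$, put $g(y)=f(t_y,y)$. Then $\partial_ig(y)=t_y^{-1}(L_if)(t_y,y)$ and $|\nabla_y t_y|\leq1$. Hence $|\nabla^jg|\leq Ct^{-j}|f|_j$ on $B$ for $j\leq2$. The embedding $H^2\subset L^\infty$ on the unit half-ball, rescaled to radius $t/\lambda$, gives
\begin{equation}\label{sob}
|f(t,x)|\leq Ct^{-3/2}\sum_{j=0}^2\lambda^{3/2-j}\nm{|f|_j}_{L^2(B)}.
\end{equation}
Let $f$ be a component of $Z^IV$ with $|I|\leq a$. Then $|f|_j\leq|V|_{a+j}\leq C|v|_{a+j+1}$. The two terms in the definition of $\|v\|_k$, together with \eqref{cone}, yield
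\[
\nm{|f|_j}_{L^2(B)}\leq C\min\Big(\frac t\tau\|v\|_{a+j},\ \|v\|_{a+j+1}\Big)
\leq C\min(t^{1/2},\lambda)\,\lambda^{a+j-s}X_\lambda(v).
\]
Here we used $a+j+1\leq7$. Insert this in \eqref{sob} and use $\min(t^{1/2},\lambda)\leq t^{1/2-\eta}\lambda^{2\eta}$. We obtain $|f(t,x)|\leq Ct^{-1-\eta}\lambda^{a+3/2+2\eta-s}X_\lambda(v)$, which is the claim.
\end{proof}

Next, for a symmetric matrix of functions $h=(h^{\alpha\beta})$, let
\[
\Ph v=\Box v+v-h^{\alpha\beta}\partial_\alpha\partial_\beta v.
\]
We write $v[t_0]=(v,\partial_tv)|_{t=t_0}$.

\begin{lemma}\label{energy}
There is $\gamma_0>0$ with the following property. If $h$ and $v$ are admissible, $\nm{|h|_1}_D\leq\gamma_0$ and $0\leq k\leq8$, then
\[
\|v\|_k\leq C\|v[t_0]\|_{H^{k+1}\times H^k}+C\|R\|_N,
\qquad R=|\Ph v|_k+\sum_{a=1}^k|h|_a|V|_{k+1-a}.
\]
\end{lemma}

\begin{proof}
First let $k=0$. Put $g=\operatorname{diag}(1,-1,-1,-1)-h$ and
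\[
J^\alpha=2g^{\alpha\beta}\partial_\beta v\,\partial_tv-\delta_0^\alpha\big(g^{\mu\nu}\partial_\mu v\,\partial_\nu v-v^2\big).
\]
Differentiation gives
\begin{equation}\label{div}
\partial_\alpha J^\alpha=2\partial_tv\,\Ph v+O(|\partial h||\partial v|^2).
\end{equation}
Up to errors $O(|h||\partial v|^2)$, we have $J^0=|V|^2$ and $J^i=-2\partial_tv\,\partial_iv$. For small $\gamma_0$, the flux density $J^0$ through a plane $t=\mathrm{const}$ is thus comparable to $|V|^2$. By \eqref{cone}, $|h|\leq\gamma_0t^{-1}\leq\gamma_0(\tau/t)^2$. Moreover, $1-|x|/t\geq\frac12(\tau/t)^2$. So the flux density through $\Sigma_\tau$ satisfies
\[
J^0-\sum_i\frac{x^i}tJ^i\geq\Big(1-\frac{|x|}t-C|h|\Big)|\partial v|^2+v^2\geq\frac14\Big(\frac\tau t\Big)^2|\partial v|^2+v^2.
\]
Integrate \eqref{div} over the regions $\{t_0\leq t\leq t_1\}$ and $\{t\geq t_0,\ \tau\leq\tau_1\}$, and take suprema over $t_1$ and $\tau_1$. By \eqref{holder},
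\[
\|v\|_0^2\leq C\|V(t_0)\|_{L^2}^2+C\|v\|_0\big(\|\Ph v\|_N+\gamma_0\|v\|_0\big).
\]
For small $\gamma_0$, this proves the case $k=0$.

Now let $k\geq1$ and $|I|\leq k$. We have
\[
\Ph Z^Iv=Z^I\Ph v+[Z^I,h^{\alpha\beta}\partial_\alpha\partial_\beta]v.
\]
The commutator is a linear combination of terms $Z^{I_1}h\cdot Z^{I_2}\partial^2v$ with $|I_1|+|I_2|\leq k$ and $|I_2|\leq k-1$. Such a term is bounded by $C|h|_a|V|_{k+1-a}$ with $a=k-|I_2|$. Hence $|\Ph Z^Iv|\leq CR$.

It remains to bound the data of $Z^Iv$. The function $f=\Box v+v=\Ph v+h^{\alpha\beta}\partial_\alpha\partial_\beta v$ satisfies $|f|_{k-1}\leq CR$. Repeated use of $\partial_t^2v=\Delta v-v+f$ expresses each derivative of $v$ of order at most $k+1$ as a linear combination of $\nabla^{\leq k+1}v$, $\nabla^{\leq k}\partial_tv$ and $\partial^{\leq k-1}f$. The coefficients of the vector fields are bounded on $K\cap\{t=t_0\}$. Therefore
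\[
\|(Z^Iv)[t_0]\|_{H^1\times L^2}\leq C\|v[t_0]\|_{H^{k+1}\times H^k}+C\|R(t_0)\|_{L^2}.
\]
Since $\|R(t_0)\|_{L^2}\leq\|R\|_N$, the lemma follows from the case $k=0$ applied to each $Z^Iv$.
\end{proof}

Finally we estimate products. For a vector-valued function $\bU$ and $a\geq1$, set
\[
\bk a=\sum_{p\geq1}\ \sum_{\substack{a_1+\dots+a_p=a\\ a_1,\dots,a_p\geq1}}|\bU|_{a_1}\cdots|\bU|_{a_p}.
\]
This quantity is nondecreasing in $a$. Suppose that $|\bU|\leq1$, that $\Phi$ and $\Psi$ are smooth, and that $\Phi(0)=0$. The chain rule and the Leibniz rule give
\begin{equation}\label{chain}
|\Phi(\bU)|_j\leq C\bk{\max(j,1)},\qquad |\Psi(\bU)\partial\bU|_j\leq C\bk{j+1},\qquad 0\leq j\leq8.
\end{equation}
We use this only for functions $\Phi$ and $\Psi$ determined by $G$ and $Q$.

\begin{lemma}\label{product}
Let $\lambda\geq1$, let $u,u',v$ be admissible, and put $\bU=(U,U')$. If $\beta=Y_\lambda(u)+Y_\lambda(u')\leq1$, then
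\begin{align}
\nm{\bk a|V|_{9-a}}_N&\leq C\beta\lambda^{8-s}Y_\lambda(v),&&1\leq a\leq8,\label{prodY}\\
\nm{\bk a|V|_{k+1-a}}_N&\leq C\beta\lambda^{k-s}X_\lambda(v),&&0\leq k\leq7,\quad 1\leq a\leq k+1.\label{prodX}
\end{align}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{brackets}
\|\bk a\|_D\leq C\beta\lambda^{a-1}\quad(1\leq a\leq4),\qquad
\|\bk a\|_E\leq C\beta\lambda^{a-s}\quad(5\leq a\leq8).
\end{equation}
Consider a term $|\bU|_{a_1}\cdots|\bU|_{a_p}$ of $\bk a$, ordered so that $a_1$ is the largest index. As $a\leq8$, the other indices are at most $4$. The corresponding factors satisfy $|\bU|_{a_j}\leq\lambda^{a_j-1}$, so their product is at most $\lambda^{a-a_1-(p-1)}$.

If $a\leq4$, the first factor has $D$-norm at most $\beta\lambda^{a_1-1}$. This gives the first bound in \eqref{brackets}. If $a\geq5$, the first factor has $E$-norm at most $\beta\lambda^{\max(a_1,3)-s}$. In this case either $a_1\geq3$ or $p\geq3$, so $\max(a_1,3)\leq a_1+p-1$. This gives the second bound.

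Now apply the first inequality in \eqref{holder}. If $a\leq4$, put $\bk a$ in $D$ and the factor containing $V$ in $E$. If $a\geq5$, do the reverse. The factor containing $V$ then has order at most $4$, and its $D$-norm is bounded by the definition of $Y_\lambda$ in \eqref{prodY} and by Lemma \ref{decay} in \eqref{prodX}. In each case the two orders add up to $k+1$, where $k=8$ in \eqref{prodY}. The total power of $\lambda$ is therefore at most $(k+1)-1-s=k-s$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{proof}

\subsection{The iteration}

Let $\lambda_n=2^n$, and let $J_n$ be the mollifiers of Lemma \ref{mollify}. Set $u_{-2}=u_{-1}=0$. For $n\geq0$, define $u_n$ by the linear problem
\begin{equation}\label{iter}
\Box u_n+u_n-G^{\alpha\beta}(U_{n-1})\partial_\alpha\partial_\beta u_n=Q(U_{n-1}),\qquad u_n[t_0]=(J_n\varphi,J_n\psi).
\end{equation}

To solve it, we use the classical existence theorem for linear wave equations \cite[Chapter I, Section 3]{So}, \cite[Section 6.3]{Ho} in the following form. If $h$ and $f$ are admissible and $\sum|h^{\alpha\beta}|<\frac12$, then $\Ph v=f$ has a smooth solution on $[t_0,\infty)\times\R^3$ for any data in $C_c^\infty$. When the data are supported in $\{|x|\leq t_0-1\}$, as in \eqref{iter}, this solution is admissible. Indeed, the backward light cone of a point outside $K$ does not meet $K$, and in that cone $v$ solves $\Box v+v=0$ with zero data.

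Put $w_n=u_n-u_{n-1}$ and
\[
b_n=X_{\lambda_n}(w_n),\qquad c_n=\lambda_n^{s-8}\|u_n\|_8,\qquad
d_n=\max_{0\leq k\leq7}\lambda_n^{s-k}\|w_n[t_0]\|_{H^{k+1}\times H^k},
\]
with $w_{-1}=0$ and $b_{-1}=0$. Lemma \ref{mollify}, applied to $(1-\Delta)^{1/2}\varphi$ and $\psi$, gives
\begin{equation}\label{data}
\|u_n[t_0]\|_{H^9\times H^8}\leq C\varepsilon\lambda_n^{8-s},\qquad \sum_{n\geq0}d_n^2\leq C\varepsilon^2.
\end{equation}
Since $u_n=\sum_{m\leq n}w_m$, Lemma \ref{decay} gives
\begin{align*}
\nm{|U_n|_a}_D&\leq C\sum_{m=0}^n\lambda_m^{a-1-\kappa}b_m\leq C\lambda_n^{a-1}\max_{m\leq n}b_m,&&1\leq a\leq4.
\end{align*}
Because $s<3$, we also have
\begin{align*}
\|u_n\|_a&\leq\sum_{m=0}^n\lambda_m^{a-s}b_m\leq C\lambda_n^{a-s}\max_{m\leq n}b_m,&&3\leq a\leq7.
\end{align*}
Thus
\begin{equation}\label{sum}
Y_{\lambda_n}(u_n)\leq C\max_{m\leq n}b_m+c_n.
\end{equation}

We prove by induction that every $u_n$ exists, is admissible, and satisfies
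\begin{equation}\label{ind}
b_n+c_n\leq\mu:=A\varepsilon.
\end{equation}
The constant $A$ is chosen below. We take $\varepsilon$ so small that $\mu$ is small, and no constant $C$ depends on $A$.

Fix $n\geq0$ and assume the assertion for all smaller indices. Write
\[
\lambda=\lambda_n,\qquad\bU=(U_{n-1},U_{n-2}),\qquad h=G(U_{n-1}).
\]
The norm $Y_\lambda$ is nonincreasing in $\lambda$, so \eqref{sum} yields
\[
\beta=Y_\lambda(u_{n-1})+Y_\lambda(u_{n-2})\leq C\mu\leq1.
\]
By \eqref{chain}, $|h|_a\leq C\bk a$ for $1\leq a\leq8$. In particular, $\nm{|h|_1}_D\leq C\mu$. For small $\mu$, it follows that $u_n$ exists and is admissible, and that Lemmas \ref{energy} and \ref{product} apply.

\subsection{Higher-order energy estimates}

We have $\Ph u_n=Q(U_{n-1})$. Since $Q$ vanishes to second order, $Q(U)=\Phi(U)\cdot U$ with $\Phi$ smooth and $\Phi(0)=0$. Apply Lemma \ref{energy} with $v=u_n$ and $k=8$. By \eqref{chain},
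\[
R\leq C\sum_{a=1}^8\bk a\big(|U_{n-1}|_{9-a}+|U_n|_{9-a}\big).
\]
Using \eqref{data} and \eqref{prodY}, and then \eqref{sum}, we obtain
\begin{equation}\label{high}
c_n\leq C\varepsilon+C\mu\big(Y_\lambda(u_{n-1})+Y_\lambda(u_n)\big)\leq C\varepsilon+C\mu(\mu+b_n+c_n).
\end{equation}

\subsection{Lower-order energy estimates}

Subtracting the equations for $u_n$ and $u_{n-1}$ gives
\begin{align*}
\Ph w_n&=\big(G^{\alpha\beta}(U_{n-1})-G^{\alpha\beta}(U_{n-2})\big)\partial_\alpha\partial_\beta u_{n-1}+Q(U_{n-1})-Q(U_{n-2})\\
&=\big(\Psi^{\alpha\beta}(\bU)\partial_\alpha\partial_\beta u_{n-1}+\Theta(\bU)\big)\cdot W_{n-1}.
\end{align*}
Here $\Psi^{\alpha\beta}$ and $\Theta$ are the averages of $dG^{\alpha\beta}$ and $dQ$ over the segment from $U_{n-2}$ to $U_{n-1}$. They are smooth, and $\Theta(0)=0$. Note that $\partial_\alpha\partial_\beta u_{n-1}$ is a component of $\partial\bU$. Apply Lemma \ref{energy} with $v=w_n$ and $0\leq k\leq7$. By \eqref{chain},
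\[
R\leq C\sum_{a=1}^{k+1}\bk a\big(|W_{n-1}|_{k+1-a}+|W_n|_{k+1-a}\big).
\]
Since $X_\lambda(w_{n-1})\leq2^sb_{n-1}$, estimate \eqref{prodX} gives
\begin{equation}\label{low}
b_n\leq Cd_n+C\mu(b_{n-1}+b_n).
\end{equation}

Add \eqref{high} and \eqref{low}, and use $d_n\leq C\varepsilon$ and $b_{n-1}\leq\mu$. This yields
\[
b_n+c_n\leq C_1\varepsilon+C_1\mu(\mu+b_n+c_n),
\]
where $C_1$ is independent of $n$ and $A$. We may take $C_1$ larger than the constant in \eqref{low}. Choose $A=4C_1$, and then $\varepsilon_0$ so small that $C_1\mu\leq\frac14$. Absorbing as explained in Section \ref{prelim}, we find $\frac34(b_n+c_n)\leq\frac12\mu$. This proves \eqref{ind} and completes the induction.

Now \eqref{low} implies $b_n\leq Cd_n+\frac13b_{n-1}$ for every $n$. By \eqref{data},
\begin{equation}\label{ltwo}
\sum_{n\geq0}b_n^2\leq C\varepsilon^2.
\end{equation}

\subsection{$L^\infty$ estimates and convergence}

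Lemma \ref{decay} with $a=1$ gives
\[
|\partial^{\leq2}w_n|\leq C\varepsilon\,2^{-\kappa n}t^{-1-\eta}.
\]
Hence $u_n$ converges to a function $u\in C^2([t_0,\infty)\times\R^3)$, uniformly together with all derivatives of order at most two, and $|\partial^{\leq2}u|\leq C\varepsilon t^{-1-\eta}$. Passing to the limit in \eqref{iter} shows that $u$ is a classical solution with data $(\varphi,\psi)$.

For $k=0$ and $k=3$ we have $\sup_t\|W_n(t)\|_{H^k}\leq Cb_n\lambda_n^{k-s}$. Lemma \ref{series} therefore gives
\[
\sup_{t\geq t_0}\|U_n(t)-U_m(t)\|_{H^s}^2\leq C\sum_{j=m+1}^nb_j^2,\qquad -1\leq m<n.
\]
By \eqref{ltwo}, $U_n\to U$ in $H^s$ uniformly in time. Thus $U\in C([t_0,\infty);H^s)$ and $\|U(t)\|_{H^s}\leq C\varepsilon$. After translating time back, this proves existence and \eqref{bounds}.

\subsection{Uniqueness}

Let $\tilde u$ be a $C^2$ solution with the same data on $[t_0,T)\times\R^3$. Put $v=\tilde u-u$ and $h=G(U)$. Then $h\in C^1$, $|h|\leq C\varepsilon$, and
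\[
\Ph v=\big(G^{\alpha\beta}(\tilde U)-G^{\alpha\beta}(U)\big)\partial_\alpha\partial_\beta\tilde u+Q(\tilde U)-Q(U).
\]
Fix $(t_1,x_1)$ in the strip, and consider the compact cone with slices
\[
B_t=\{|x-x_1|\leq2(t_1-t)\},\qquad t_0\leq t\leq t_1.
\]
On this cone $|\Ph v|\leq C'|V|$ and $|\partial h|\leq C'$, where $C'$ may depend on $\tilde u$ and on the cone. Identity \eqref{div} holds because $v\in C^2$ and $h\in C^1$. With $\omega=(x-x_1)/|x-x_1|$, the outgoing flux density on the lateral boundary is a positive multiple of
\[
2J^0+\omega_iJ^i\geq(1-C|h|)|\partial v|^2\geq0.
\]
Consequently,
\[
\int_{B_t}|V|^2\,dx\leq CC'\int_{t_0}^t\int_{B_{t'}}|V|^2\,dx\,dt'.
\]
By Gronwall's inequality, $v=0$ in the cone. Since the vertex was arbitrary, $\tilde u=u$. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
The proof also gives $M_{high}(u(t))\leq C\varepsilon^2$ for all $t$, whereas the bound in \cite{XZ} allows growth like $(1+t)^{\delta^2}$. Take $s=\frac52+32\delta$. The first term of $M_{high}$ is controlled by \eqref{bounds}. Let $R_k$ be the dyadic projections onto spherical harmonics. Each of the other four terms is dominated by squares of norms
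\[
\Big(\sum_{j,k\geq0}2^{2pj+2qk}\|\partial^{\leq1}R_kP_jZ^Iu(t)\|_{L^2}^2\Big)^{1/2}
\]
with $|I|\leq2$, $0<p<3$, $0<q<2$ and $|I|+p+q<s$. (The time translation only changes $L_i$ by a multiple of $\partial_i$.) Using up to three further derivatives and two further rotations, we deduce from \eqref{ind} that
\[
\|\partial^{\leq1}R_kP_jZ^Iw_n(t)\|_{L^2}\leq C\varepsilon\lambda_n^{|I|-s}\min(1,2^{n-j})^3\min(1,2^{n-k})^2.
\]
So $w_n$ contributes at most $C\varepsilon\lambda_n^{|I|+p+q-s}$ to such a norm, and these contributions are summable.
\end{rem}

\appendix
\section{\textbf{Auxiliary results}}\label{app}

Throughout the appendix, $0<s<3$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $z_n=\langle\xi\rangle/\lambda_n$.

Fix a real function $\rho\in C_c^\infty(\{|x|<1\})$ with $\widehat\rho(\xi)=1+O(|\xi|^3)$ near $\xi=0$. For example, take $\rho=\rho_0-c\Delta\rho_0$, where $\rho_0$ is a radial bump function of integral one and $c$ is chosen to cancel the quadratic Taylor term of $\widehat\rho_0$.

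\begin{lemma}\label{mollify}
For $n\geq0$, let $J_n$ be convolution with $\lambda_n^3\rho(\lambda_n\,\cdot)$, and let $J_{-1}=0$. Then, for $0\leq k\leq7$,
\[
\|J_nf\|_{H^8}\leq C\lambda_n^{8-s}\|f\|_{H^s},\qquad
\sum_{n\geq0}\lambda_n^{2(s-k)}\|(J_n-J_{n-1})f\|_{H^k}^2\leq C\|f\|_{H^s}^2.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\widehat\rho$ decreases rapidly. The symbol $m_n$ of $J_n-J_{n-1}$ satisfies $|m_n|\leq C\min(z_n^3,z_n^{-8})$. This includes $n=0$, since $z_0\geq1$. Hence
\[
\lambda_n^{s-k}\langle\xi\rangle^k|m_n|=\langle\xi\rangle^sz_n^{k-s}|m_n|\leq C\langle\xi\rangle^s\min(z_n^{3-s},z_n^{-1}).
\]
The last factor is square summable in $n$, uniformly in $\xi$. Plancherel's theorem gives the second bound.
\end{proof}

\begin{lemma}\label{series}
For any finite family of functions $f_n\in H^3$,
\[
\Big\|\sum_nf_n\Big\|_{H^s}^2\leq C\sum_n\Big(\lambda_n^{2s}\|f_n\|_{L^2}^2+\lambda_n^{2(s-3)}\|f_n\|_{H^3}^2\Big).
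\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\langle\xi\rangle^{2s}\Big|\sum_n\widehat f_n\Big|^2\leq\Big(\sum_n\frac{z_n^{2s}}{1+z_n^6}\Big)\sum_n\lambda_n^{2s}(1+z_n^6)|\widehat f_n|^2.
\]
The first factor on the right is bounded uniformly in $\xi$, because $0<s<3$. It remains to integrate in $\xi$.
\end{proof}

\end{document}
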